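# The monodromy group of the isoresidual cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gendron and Tahar proved that the residue map of the genus-zero stratum $\mathcal H(a,-b_1,\dots,-b_p)$ is an unramified cover of degree $N=a!/(a+2-p)!$ over the complement of the resonance arrangement. They computed its monodromy group for $p\le3$ and made a conjecture for $p\ge4$. We determine the group for all $p\ge4$ and all pole orders. For $p\ge7$ it is $\mathrm{Alt}(N/k)\wr\mathbb Z/k$, for an explicit integer $k$. The conjecture holds for $k=1$, after a correction of signs, and fails for infinitely many other strata.

## 1. Introduction

Fix $p\ge3$ and positive integers $b_1,\dots,b_p$, and put $a=\sum b_i-2$. The stratum $\mathcal H=\mathcal H(a,-b_1,\dots,-b_p)$ consists of the forms
$$\omega=\frac{\alpha}{2\pi\sqrt{-1}}\,\frac{dz}{\prod_i(z-z_i)^{b_i}},\qquad \alpha\neq0,\quad z_i\text{ distinct},$$
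up to affine changes of $z$. The *residue* $\lambda_i$ is the period of $\omega$ around $z_i$.

Let $R=\{\lambda\in\mathbb C^p:\sum\lambda_i=0\}$. Each nonempty proper subset $I\subset\{1,\dots,p\}$ defines a *resonance hyperplane* $H_I=\{\sum_{i\in I}\lambda_i=0\}$. Let $R^\circ$ be the complement of these hyperplanes in $R$. We write $(x)_r=x(x-1)\cdots(x-r+1)$.

### Previous results

The main theorem of Gendron and Tahar [GT] says that the residue map $\mathcal H\to R$ is an unramified cover over $R^\circ$, of degree
$$N=(a)_{p-2}.$$
Chen and Prado [CP] then counted all the resonant fibres. Chen, Gendron, Prado and Tahar treated forms with two zeros [CGPT1] and higher-order differentials [CGPT2]. Chen, Mullane, Salter and Tahar [CMST] proved that the residue map of every stratum is a stratified fibration.

Let $G\le\mathrm{Sym}(N)$ be the monodromy group of the cover, that is, its Galois group over $\mathbb C(R)$. It was computed for $p\le3$ in [GT], and this is still the range recorded in the November 2026 account of the subject in [CMST]. For $p\ge4$, [GT] gives two constraints on $G$: a sign condition, and a cyclic quotient for certain strata with two simple poles. It conjectures that $G$ is as large as these constraints allow.

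### The new result

Let $s$ be the number of simple poles, and label these poles $1,\dots,s$. Put
$$k=\begin{cases}\gcd(b_3,\dots,b_p)&\text{if }s=2,\\ 2&\text{if $s\ge4$ is even and every $b_i>1$ is even},\\ 1&\text{otherwise,}\end{cases}\qquad m=N/k.$$
The two families with $k>1$ are the one-zero analogues of the families with disconnected generic fibres found in [CGPT1].

The group $\mathrm{Sym}(m)^k$ acts on $\mathbb Z/k\times\{1,\dots,m\}$, as does the shift $\tau(t,x)=(t+1,x)$. Let $\mathrm{sg}:\mathrm{Sym}(m)^k\to\mathbb F_2^k$ record the $k$ parities, and let $\delta=(1,\dots,1)$.

**Theorem.** *Let $p\ge4$ and $(b_i)\ne(1,1,1,1)$. Define $V\subseteq\mathbb F_2^k$ as follows.*

1. *$V=\mathbb F_2^k$ if $a$ is odd and $p\in\{4,5\}$.*
2. *$V=\langle\delta\rangle$ if $a$ is even and one of the following holds:*
   - *$p=4$ and some $b_i$ is odd;*
   - *$p=5$ and $k$ is even;*
   - *$p=6$, $k$ is even, and either $s\ge4$ or $2k$ divides some $b_i$.*
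3. *$V=0$ in all other cases.*

*Then, for a suitable labelling of the fibre,*
$$G=\langle\,\mathrm{sg}^{-1}(V),\ \tau'\,\rangle,\qquad |G|=k\,|V|\,(m!/2)^k.$$
*Here $\tau'=\tau$ unless $p=4$, $k\ge2$ and $a/k$ is even. In that case $\tau'$ is $\tau$ followed by a transposition of $\{0\}\times\{1,\dots,m\}$.*

*In particular, $G=\mathrm{Alt}(m)\wr\mathbb Z/k$ for all $p\ge7$.*

In the excluded case $N=2$ and $G=\mathbb Z/2$. Together with [GT], the theorem therefore covers every genus-zero stratum with one zero.

**Corollary 1.** *Under the hypotheses of the theorem, the intermediate covers other than the whole cover are cyclic, and there is exactly one of each degree dividing $k$. Thus $G$ is primitive if and only if $k=1$. In that case $G=\mathrm{Sym}(N)$ if $p=4$ and some $b_i$ is odd, or if $p=5$ and $a$ is odd. Otherwise $G=\mathrm{Alt}(N)$.*

This proves the conjecture of [GT] for $k=1$, with one correction. Corollary 5.5(iii) of [GT] lists five poles of odd order among the even cases, but those strata have odd monodromy elements (Lemma 2.2). The conjecture fails when $s\ge4$ and $k=2$, where it predicts $\mathrm{Alt}(N)$.

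Strata with only simple poles describe the reconstruction of a polynomial from its fixed-point multipliers. See [Su] for the enumeration of the solutions.

**Corollary 2.** *Consider the $(p-2)!$ affine conjugacy classes of polynomials of degree $p$ with given generic labelled fixed-point multipliers. Their monodromy group is*

- *$\mathrm{Sym}(6)$ for $p=5$;*
- *$(\mathrm{Sym}(12)\wr\mathbb Z/2)\cap\mathrm{Alt}(24)$ for $p=6$;*
- *$\mathrm{Alt}((p-2)!)$ for odd $p\ge7$;*
- *$\mathrm{Alt}((p-2)!/2)\wr\mathbb Z/2$ for even $p\ge8$.*

### Method

We encode a fibre by cyclic words, which are labelled noncrossing partitions in the sense of Kreweras [Kr]. Part of the monodromy becomes a sliding puzzle, reminiscent of those of Wilson [Wi]. An induction with iterated commutators produces 3-cycles and gives $\mathrm{Alt}(m)^k\le G$ (§§3–6). We then compute the signs (§7). The proof uses neither a computer nor the classification of finite simple groups.

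## 2. Preliminaries

Besides the degree formula, we use three results of [GT].

**(A) Real fibres** [GT, §3.3 and Lemma 3.10]. For real $\lambda\in R^\circ$, all saddle connections are horizontal. They cut the sphere into $p$ polar domains, each a half-cylinder or a union of horizontal half-planes. Take the dual plane tree, orient each edge from the lower domain to the upper one, and add a half-edge for each horizontal separatrix tending to a pole. This identifies the fibre with the set of plane trees on $\{1,\dots,p\}$ such that:

- vertex $i$ carries $2b_i-2$ half-edges;
- each edge points to the side with positive residue sum;
- two consecutive edges at a vertex are separated by an even number of half-edges if both enter or both leave, and by an odd number otherwise.

**(B) Meridians** [GT, Propositions 5.1 and 5.3]. Put $J=I^c$ and $d_I=\sum_{i\in I}b_i-1$, so that $d_I+d_J=a$. A meridian of $H_I$ acts as a product of $\nu_I$ disjoint cycles of length $\ell_I$, where
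$$\begin{aligned}&\ell_I=d_J,&&\nu_I=(d_J-1)_{p-3}&&\text{if }|I|=1,\\ &\ell_I=\operatorname{lcm}(d_I,d_J),&&\nu_I=\gcd(d_I,d_J)\,(d_I-1)_{|I|-2}\,(d_J-1)_{|J|-2}&&\text{if }|I|,|J|\ge2.\end{aligned}$$

**(C) Three poles** [GT, Theorem 1.4]. If $p=3$, all $b_i\ge2$, and the orders are not a permutation of $(2,3,3)$, then $G\supseteq\mathrm{Alt}(a)$.

Recall that meridians generate $\pi_1(R^\circ)$, and that filling in a hyperplane takes the quotient by its meridians. The *scalar loop* $\theta\mapsto\exp(\sqrt{-1}\theta)\lambda$ acts trivially, since it lifts to $\exp(\sqrt{-1}\theta)\omega$.

**Lemma 2.1.** *The fibre $\Omega$ is a union of $k$ blocks of size $m$, on which $G$ acts through a surjection $\chi:G\to\mathbb Z/k$. If $k\ge2$, the value of $\chi$ on a loop is the winding number modulo $k$ of $\lambda_1/\lambda_2$ when $s=2$, and of $\lambda_1\cdots\lambda_s$ when $s\ge4$.*

*Proof.* Assume $k\ge2$. At a simple pole, $\lambda_i=\alpha\prod_{l\ne i}(z_i-z_l)^{-b_l}$. If $s=2$, the function
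$$f=\prod_{l\ge3}\Big(\frac{z_2-z_l}{z_1-z_l}\Big)^{b_l/k}$$
satisfies $f^k=-\lambda_1/\lambda_2$. If $s\ge4$, the function
$$f=\alpha^{s/2}\prod_{i<j\le s}(z_i-z_j)^{-1}\prod_{i\le s<l}(z_i-z_l)^{-b_l/2}$$
satisfies $f^2=(-1)^{s(s-1)/2}\lambda_1\cdots\lambda_s$.

Since $f^k$ is invariant under the connected affine group, so is $f$. The blocks are the level sets of $f$ on $\Omega$. A meridian of $H_{\{1\}}$ permutes them cyclically. ∎

**Lemma 2.2.** *For $p\ge4$, the group $G$ contains an odd permutation if and only if $p=4$ and some $b_i$ is odd, or $p=5$ and $a$ is odd.*

*Proof.* A meridian is odd exactly when $\ell_I$ is even and $\nu_I$ is odd. Note that $(x)_r$ is even for $r\ge2$.

For $I=\{i\}$, the meridian is therefore odd exactly when $p=4$ and $a-b_i$ is odd.

For $|I|,|J|\ge2$, exactly one of $d_I,d_J$ must be even, say $d_J$, so $a$ is odd. Then $\nu_I$ is odd exactly when $|I|=2$ and $|J|\le3$. If $a$ is odd and $p\in\{4,5\}$, any two poles whose orders have equal parity form such a set $I$. ∎

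## 3. Cyclic words

Let $S$ be a nonempty finite set of indices with weights $b_i\ge1$, and put $b_S=\sum_{i\in S}b_i$. Call $i$ *simple* if $b_i=1$. The *brick* $B_i=i^{b_i}$ is the word made of $b_i$ copies of $i$.

For $e\ge1$, start from the cyclic word $y_0y_1\cdots y_{e-1}$ in distinct *base letters* $y_t$, $t\in\mathbb Z/e$. Let $X(S,e)$ be the set of cyclic words obtained by inserting the bricks $B_i$, $i\in S$, one after another. They may be inserted in any order and at any gaps, including gaps within earlier bricks. These words have length $n=e+b_S$.

All copies of $i$ lie in a single interval between consecutive base letters. Another letter is *inside* $i$ if it lies between two copies of $i$ in that interval. We call $i$ a *leaf* if nothing is inside it.

Define a permutation $\gamma_i$ of $X(S,e)$ as follows. If $i$ is a leaf, slide $B_i$ past the next letter $l$:
$$B_i\,l\longmapsto l\,B_i.$$
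If $i$ is not a leaf, do nothing. In this way the free group $F_S$ on the $\gamma_i$ acts on the left on $X(S,e)$. We write $F_S'$ for its commutator subgroup.

The relabelling $\rho:y_t\mapsto y_{t+1}$ generates a free action of $\mathbb Z/e$ that commutes with $F_S$. We use three further terms.

- A *pattern* is an orbit of $\rho$.
- A *class* is an orbit of $F_S'$.
- A *cluster* is a linear word $C$ obtained by inserting all the bricks into the empty word. We write $C_t\in X(S,e)$ for the base word with $C$ inserted just before $y_t$.

Distinct clusters give distinct patterns.

**Lemma 3.1.** *The group $F_S$ is transitive on $X(S,e)$. Hence an abelian quotient $\Lambda$ of $F_S$ acts simply transitively on the classes. If $|S|\ge2$, the images $\bar\gamma_i\in\Lambda$ satisfy:*

1. *$\bar\gamma_i=0$ if $i$ is not simple.*
2. *If $i$ is simple, then $(n-1)\bar\gamma_i=0$, and $\bar\gamma_l=-b_l\bar\gamma_i$ for all $l\ne i$.*
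3. *$\rho$ acts on the classes as $\sum_i\bar\gamma_i$.*

*Thus $\Lambda=0$ if no index is simple. Otherwise $\Lambda$ is generated by $\bar\gamma_i$ for any simple $i$, and $|\Lambda|$ divides $n-1$ and every $b_l>1$. If at least three indices are simple, then $|\Lambda|\le2$.*

*Proof.* A leaf can be slid to any gap of the rest of the word. By repeatedly sliding out a leaf that is inside another index, we make all indices leaves. We can then put the bricks just before $y_0$ in any order. This proves transitivity.

An element of $F_S$ that fixes a word is trivial in $\Lambda$. If $i$ is not simple, $\gamma_i$ fixes any word with a letter inside $i$. If $i$ is simple, $\gamma_i^{n-1}$ acts trivially, and $\gamma_l\gamma_i^{b_l}$ fixes any word containing $iB_l$.

Finally, for $S=\{1,\dots,q\}$, the element $\gamma_1\cdots\gamma_q$ sends $(B_1\cdots B_q)_0$ to $(B_1\cdots B_q)_1$. This gives (3). ∎

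### Words and differentials

The next proposition restates the leaf-moving description of [GT, §5.1] in terms of words.

Take the base point in the convex real chamber $\lambda_1,\dots,\lambda_{p-1}>0$. For $i<p$, define a meridian of $H_{\{i\}}$, also denoted $\gamma_i$, as follows. Move within the chamber to a point where $\lambda_i=\varepsilon$ and $\lambda_l>2\varepsilon$ for all other $l<p$. Let $\lambda_i=\varepsilon\exp(\sqrt{-1}\theta)$ for $0\le\theta\le2\pi$, keeping those $\lambda_l$ fixed. Then return.

The zero of $\omega$ has $n=a+1$ upward vertical separatrices. Each one that is not a saddle connection tends to a pole, and we label it by that pole. Tending to a given pole is an open condition. In the absence of vertical saddle connections, reading the labels counterclockwise gives a cyclic word $w(\omega)$.

**Proposition 3.2.** *If $b_p\ge2$, then $w$ identifies the fibre with the set of patterns of $X(\{1,\dots,p-1\},b_p-1)$, where every base letter is written as $p$. If all poles are simple, then $w$ identifies the fibre with the set of cyclic orders of $1,\dots,p-1$. In both cases the loop $\gamma_i$ acts by the sliding rule.*

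*Proof.* We use (A). Root the tree at $p$, so that all edges point away from the root. The corners of the tree correspond, in cyclic order, to the vertical separatrices, which point alternately up and down. The separatrix in a corner at vertex $i$ tends to pole $i$. Corners adjacent to an entering edge point up, and corners adjacent to a leaving edge point down.

At a vertex $i\ne p$, the entering edge and the half-edges delimit $2b_i-1$ sectors. These are alternately the $b_i$ upward corners and $b_i-1$ sectors, each carrying an arbitrary ordered list of children. If $b_p\ge2$, the root has $b_p-1$ upward corners alternating cyclically with $b_p-1$ such lists. Reading the upward corners around the tree is therefore a bijection onto the stated set of patterns. If all poles are simple, the tree is a star centred at $p$, and we obtain the cyclic orders.

Now lift the circle to a path $\omega_\theta$. Every saddle connection is a simple loop of period $\pm\sum_{l\in I}\lambda_l$, where $I\neq\emptyset$ is the set of poles it separates from $p$. Call it *short* if $I=\{i\}$. All other saddle connections have length greater than $\varepsilon$ and are not vertical.

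The existence of a short saddle connection is an open condition on $\theta$. It is also closed, because a limit of short saddle connections is a chain of saddle connections of total length $\varepsilon$. At $\theta=0$ one exists exactly when $i$ is a leaf. So if $i$ is not a leaf, no vertical saddle connection ever occurs, and the word is constant.

Suppose $i$ is a leaf, and put $b=b_i$. A short saddle connection $\sigma_\theta$, oriented to have period $\lambda_i$, has on its left a disc containing only the pole $i$. By Gauss–Bonnet, this disc has angle $(2b-1)\pi$ at the zero. Two short saddle connections are parallel, so their discs are nested. As the angles are equal, $\sigma_\theta$ is unique.

Choose a continuously varying angular coordinate in $\mathbb R/2\pi n\mathbb Z$ at the zero, in which the disc occupies $[\theta,\theta+(2b-1)\pi]$. The upward separatrices $P_r$ leave at the angles $\pi/2+2\pi r$. At $\theta=0$, the separatrices $P_0,\dots,P_{b-1}$ have label $i$, and $P_b$ has some label $l$. Labels can change only at two moments.

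- At $\theta=\pi/2$, the separatrix $P_0$ is $\sigma_\theta$. Just afterwards it runs along the right side of $\sigma_\theta$, passes the zero, and follows $P_b$. Its label becomes $l$.
- At $\theta=3\pi/2$, the separatrix $P_b$ is the reverse of $\sigma_\theta$, so only its label can change. At $\theta=2\pi$ it lies in the disc and has label $i$.

Thus $i^bl$ has become $li^b$. ∎

By the degree formula,
$$X(S,e)\text{ has }(n-1)_{|S|-1}\text{ patterns}.\tag{1}$$

### Two indices

Put $c_{ij}=\gamma_j^{-1}\gamma_i^{-1}\gamma_j\gamma_i$.

**Lemma 3.3.** *The element $c_{ij}$ fixes every word of $X(S,e)$ that contains none of the factors*
$$B_iB_j,\qquad B_jB_i,\qquad j^{\,b_j-1}B_i\,j,\qquad i^{\,b_i-1}B_j\,i.$$
*There are at most three distinct factors if $i$ is simple, and two if both indices are simple.*

*Proof.* If a third letter is inside $i$ or $j$, then one of $\gamma_i,\gamma_j$ acts trivially on the whole $\langle\gamma_i,\gamma_j\rangle$-orbit of the word $x$. Assume this is not so. If $B_i$ lies in an inner gap of $B_j$ other than the last, then $\gamma_j$ fixes both $x$ and $\gamma_ix$. The same holds with $i$ and $j$ exchanged. If both are leaves and their bricks are not adjacent, the two slides commute. ∎

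Now let $S=\{1,2\}$, and call the four factors $A,A',E,E'$ in the order above, with $i=1$ and $j=2$.

If $b_1,b_2\ge2$, the sliding rule shows that $c_{12}$ acts by
$$A_t\mapsto E'_t\mapsto A_{t-1},\qquad E_t\mapsto A'_t\mapsto E_{t+1}.\tag{2}$$

If $b_1=b_2=1$, it acts by $A_t\mapsto A_{t-1}$ and $A'_t\mapsto A'_{t+1}$. In this case the patterns are $D_0,\dots,D_e$, where in $D_u$ one passes $u$ base letters going forward from $1$ to $2$. The generators $\gamma_1$ and $\gamma_2$ change $u$ by $-1$ and $+1$ modulo $e+1$. Products of conjugates of $c_{12}$ therefore give, for all $u\ne v$, an element
$$r(u,v)\in F_S'\ \text{ acting as $\rho$ on $D_u$, as $\rho^{-1}$ on $D_v$, and trivially elsewhere.}\tag{3}$$
In particular, the classes are the sets $D_u$.

## 4. Equivariant 3-cycles

Let a cyclic group $\Gamma=\langle\rho\rangle$ act freely on a finite set $X$, and again call its orbits patterns. For $x_1,x_2,x_3$ in distinct patterns, define the *triple*
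$$(\!(x_1,x_2,x_3)\!)=\prod_{\eta\in\Gamma}(\eta x_1\ \eta x_2\ \eta x_3).$$
Write $[g,h]=ghg^{-1}h^{-1}$. The first lemma is the equivariant form of a classical device.

**Lemma 4.1.** *Let $g,h$ be permutations commuting with $\Gamma$, whose supports meet in exactly one pattern $\Gamma x$. Suppose $gx,hx\notin\Gamma x$. Then $[g,h]$ is a triple on $x,gx,hx$.*

*Proof.* On the support of $h$, the permutation $g$ agrees with $t=\prod_\eta(\eta x\ \ \eta gx)$. Hence $[g,h]=t\cdot hth^{-1}$. Finally, $hth^{-1}=\prod_\eta(\eta hx\ \ \eta gx)$. ∎

**Lemma 4.2.** *Let $K$ be a group generated by triples, and let $O$ be a $K$-orbit meeting $M\ge5$ patterns. Then $K$ contains every triple on three points of $O$.*

*Proof.* Each generator is supported in $\Gamma O$ or in its complement, so we may assume $X=\Gamma O$. The group induced on the patterns is transitive and generated by 3-cycles, so it is $\mathrm{Alt}(M)$. By conjugation, any three patterns support a triple of $K$.

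Call $\Delta\subset X$ *good* if it meets each pattern at most once and $K$ contains all triples on points of $\Delta$. Two triples with exactly one common pattern give a good set of size five.

Let $\Delta$ be good with $5\le|\Delta|<M$. Choose $(\!(x,w,w')\!)\in K$ with $x\in\Delta$, $w\notin\Gamma\Delta$ and $w'\in\Gamma\Delta$. Choose distinct $x',x''\in\Delta$ outside its support. It conjugates $(\!(x,x',x'')\!)$ to $(\!(w,x',x'')\!)$, so $\Delta\cup\{w\}$ is good. Hence some good set meets every pattern.

Use this set to identify $X$ with $\Gamma\times\{1,\dots,M\}$, and write $\Gamma$ additively. Then $K=L\rtimes\mathrm{Alt}(M)$ for a submodule $L\subseteq\Gamma^M$. Let $\Gamma_0$ be generated by all differences of two coordinates of an element of $L$. For $v\in L$,
$$(1-(1\,4\,5))(1-(1\,2\,3))\,v=(v_1-v_3,\,0,\,0,\,v_3-v_1,\,0,\dots,0).$$
So $L$ contains the group $L_0$ of vectors in $\Gamma_0^M$ with sum zero.

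The vector part of a triple in $K$ has sum zero and has a zero coordinate, so it lies in $L_0$. Therefore $K=L_0\rtimes\mathrm{Alt}(M)$. The orbits of this group are the sets $(\eta+\Gamma_0)\times\{1,\dots,M\}$, and it contains all triples on each of them. ∎

## 5. The induction

Call $g\in F_S$ *Brunnian* if it becomes trivial when any one generator is set equal to $1$. Brunnian elements form a normal subgroup, which equals $F_S'$ when $|S|=2$. Consider the property

> **P$(S,e)$.** Every triple on three words of one class of $X(S,e)$ is induced by a Brunnian element of $F_S$.

**Proposition 5.1.** *Let $|T|\ge3$, $d\ge1$ and $d+b_T\ge5$, and suppose $b_i\le d+1$ for all $i\in T$. Then* P$(T,d)$ *holds.*

We add one index at a time, keeping the length $n$ of the words fixed.

**Lemma 5.2.** *If $2\le b_1,b_2\le e$, then* P$(\{1,2\},e)$ *holds.*

*Proof.* There are $M=n-1\ge5$ patterns. They form the fibre for three poles of orders $b_1,b_2,e+1$, and these orders are not a permutation of $(2,3,3)$.

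For three poles, $R^\circ\cong\mathbb C^*\times(\mathbb P^1\setminus\{0,-1,\infty\})$, with second coordinate $\lambda_1/\lambda_2$. Its fundamental group is generated by $\gamma_1,\gamma_2$ and the scalar loop. By (C), $F_S'$ therefore induces $\mathrm{Alt}(M)$ on the patterns.

Let $L_0\subset(\mathbb Z/e)^M$ consist of the vectors with sum zero. Inside the centralizer $(\mathbb Z/e)\wr\mathrm{Sym}(M)$ of $\rho$, the image of $F_S'$ lies in $L_0\rtimes\mathrm{Alt}(M)$. By (2), it contains
$$c_{12}^2=(-1,-1,1,1,0,\dots,0).$$
It also contains the conjugate $(-1,-1,0,1,1,0,\dots,0)$. The conjugates of their difference generate $L_0$. So the image is $L_0\rtimes\mathrm{Alt}(M)$, which contains every triple. ∎

### Adding an index

In Lemmas 5.3–5.5 we assume
$$T=S\sqcup\{j\},\qquad |S|\ge2,\qquad d\ge1,\qquad e=d+b_j,\qquad n=d+b_T\ge5.$$
Put $X=X(T,d)$. Let $U\subseteq X$ consist of the words in which $j$ is inside no index of $S$. Write $U=\bigsqcup_{t\in\mathbb Z/d}U_t$, where in $U_t$ the letters $j$ lie between $y_{t-1}$ and $y_t$.

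Treating the $e$ letters of $B_jy_ty_{t+1}\cdots y_{t-1}$ as base letters gives an isomorphism of $F_S$-sets
$$U_t\cong X(S,e).$$
We can thus speak of $S$-classes and $S$-patterns in $U$. The rotation $\rho$ of $X$ permutes the sets $U_t$ freely and transitively.

If $j$ is inside $i\in S$, it stays inside $i$ along the whole $F_S$-orbit, so $\gamma_i$ acts trivially on that orbit. Consequently:
$$\text{Brunnian elements of $F_S$ act trivially on }X\setminus U.\tag{4}$$

Let $K\le\mathrm{Sym}(X)$ be generated by the triples that are induced by Brunnian elements of $F_T$. Both $F_T$ and $\rho$ normalize $K$, so they permute its orbits.

**Lemma 5.3.** *Suppose that*

- **(a)** *some $S$-class in $U$ is contained in a $K$-orbit;*
- **(b)** *for each $i\in S$, every $S$-class in $U$ contains a word $x$ with $\gamma_jx\in U$ and $c_{ij}x=x$.*

*Then* P$(T,d)$ *holds.*

*Proof.* Together, $F_S$ and $\rho$ permute the $S$-classes transitively. So by (a), every $S$-class maps to a single point of $Q=X/K$.

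The image of $U$ in $Q$ is stable under $F_S$, and by (b) it is stable under $\gamma_j$. By transitivity it is all of $Q$. Thus $F_S'$ acts trivially on $Q$, and by (b) so does each $c_{ij}$. Hence $F_T'$ acts trivially on $Q$, and each class of $X$ lies in a $K$-orbit.

By Lemma 3.1, $X$ has at most $n-3$ classes. By (1), it has at least $(n-1)(n-2)$ patterns. All classes meet the same number of patterns, so each meets at least five. Now apply Lemma 4.2. ∎

**Lemma 5.4.** *If $S=\{1,2\}$ and $b_1=b_2=1$, then* P$(T,d)$ *holds.*

*Proof.* Here $U=X$ and $e=n-2\ge3$. Put $b=b_j$, and let $D_u\subset X$ be the union of the copies of $D_u$ in the sets $U_t$. The move $\gamma_j$ raises $u$ by $b$ if $B_j$ passes $1$, lowers it by $b$ if $B_j$ passes $2$, and otherwise preserves it.

*First suppose $b=1$ or $e\ge4$.* With the notation of (3), put $g=r(0,1)$. If $b=1$, put $g'=r(2,3)$. Otherwise put $g'=r(b,v)$ with $v\notin\{0,1,b,b+1\}$.

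In each $U_t$, exactly one word of the support of $g'$ is sent by $\gamma_j$ into the support of $g$. It is the word containing $B_j2$ that lies in $D_2$ when $b=1$, and in $D_b$ otherwise. So the supports of $g$ and $h=\gamma_jg'\gamma_j^{-1}$ meet in a single pattern of $X$. Let $x$ be a word of that pattern.

The elements $g,g'$ preserve each $U_t$, so a word moved by either leaves its pattern in $X$. The same then holds for $h$. By Lemma 4.1, $[g,h]$ acts as a triple on $x,gx,hx$. Since $[g,g']$ acts trivially, this triple is induced by the Brunnian element $[g,h][g,g']^{-1}$.

Thus $x$ and $gx=\rho_S^{\pm1}x$ lie in one $K$-orbit, where $\rho_S$ is the rotation of $X(S,e)\cong U_t$. By transitivity of $F_S$, every word $x'$ of that $U_t$ lies in the same $K$-orbit as $\rho_Sx'$. This proves (a).

An $S$-class has $e$ words, distinguished by the position of the letter $i\in S$. By Lemma 3.3, $c_{ij}$ moves at most three of them, and at most two if $b=1$. This proves (b).

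*The remaining case is $e=3$, $b=2$, $d=1$.* Here triples are ordinary 3-cycles. The six-element sets $Y_0=D_0\cup D_2$ and $Y_1=D_1\cup D_3$ are preserved by $\gamma_j$ and exchanged by $\gamma_1$ and $\gamma_2$. So each class lies in one of them.

On $Y_0$, the elements $r(0,1)$, $r(2,1)$ and $\gamma_jr(0,1)\gamma_j^{-1}$ induce 3-cycles with supports $D_0$, $D_2$ and $\gamma_jD_0$. The last set meets both of the others, so these 3-cycles generate $\mathrm{Alt}(Y_0)$.

The Brunnian element $[\gamma_j,r(0,2)]$ is trivial on $Y_1$ and nontrivial on $Y_0$. Since $\mathrm{Alt}(6)$ is simple, Brunnian elements induce all of $\mathrm{Alt}(Y_0)\times1$. Conjugating by $\gamma_1$ gives $1\times\mathrm{Alt}(Y_1)$. ∎

**Lemma 5.5.** *Suppose that $S$ has no simple index, or that $|S|\ge3$ and $S$ has at least two simple indices. Then* P$(S,e)$ *implies* P$(T,d)$.

*Proof.* **Step 1: five words.** We find a class $O$ of $X(S,e)$ containing five words of distinct patterns,
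$$C^1_0,\quad C^2_0,\quad C^3_0,\quad w,\quad w',$$
where the $C^\beta$ are clusters. If $S$ has simple indices, we also require $w$ and $w'$ to have the patterns of clusters.

If no index is simple, there is only one class. There are at least three clusters and at least $n-1\ge5$ patterns, which suffices.

Otherwise, inserting two simple letters last shows that there are at least $b_S(b_S-1)$ clusters. If $b_S\ge4$, Lemma 3.1 gives at most $b_S-2$ classes, so some class contains five words of the form $C_0$.

If $b_S=3$, there are six clusters and at most two classes, so some class contains three words $C_0$. By Lemma 3.1(3), the rotation is transitive on the classes. That class therefore meets every pattern, and we can choose $w,w'$.

**Step 2: a triple in $K$.** By P$(S,e)$, there are Brunnian elements $g,g'\in F_S$ that act on $X(S,e)$ as
$$(\!(C^1_0,C^2_0,C^3_0)\!)\qquad\text{and}\qquad(\!(C^1_0,w,w')\!).$$
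By (4), $g$ acts on $X$ by the substitution of factors $C^1\to C^2\to C^3\to C^1$, and fixes the words that contain none of them.

Let $*$ be an auxiliary simple letter. For $u\in X(\{j,*\},d)$, let $u[C]$ be the result of substituting $C$ for $*$. Then $g$ acts as the product over all $u$ of the disjoint 3-cycles
$$t_u=(u[C^1]\ \ u[C^2]\ \ u[C^3]).$$
If $u$ does not contain $B_j*$, then $\gamma_jt_u\gamma_j^{-1}=t_{\gamma_ju}$. As $u$ ranges over these words, $\gamma_ju$ ranges over the words that do not contain $*B_j$. Hence $h=[\gamma_j,g]$ acts as
$$t'\cdot(\!((C^1B_j)_0,(C^2B_j)_0,(C^3B_j)_0)\!)^{-1},$$
where $t'$ is supported on the words $\gamma_j(B_jC^\beta)_t$.

In those words $B_j$ sits just after the first letter of $C^\beta$. We claim that $g'$ fixes them. If $S$ has no simple index, they lie outside $U$, and (4) applies. Otherwise $g'$ moves only words in which the letters of $S$ are consecutive, and here they are not.

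So the supports of $h$ and $g'$ meet exactly in the pattern of $x_1=(C^1B_j)_0$. The words $x_1$, $x_2=hx_1$ and $x_3=g'x_1$ lie in the copy of $O$ in $U_0$, and have distinct $S$-patterns. Being distinct words of $U_0$, they also have distinct patterns in $X$. By Lemma 4.1, the element $[[\gamma_j,g],g']$, which is Brunnian in $F_T$, induces a triple on $x_1,x_2,x_3$.

**Step 3: condition (a).** Let $x\in O\subseteq U_0$. Its $S$-pattern differs from those of two of the $x_\beta$, say $x_1$ and $x_2$. Choose $x'\in O$ in a fourth $S$-pattern. Applying P$(S,e)$ to $(\!(x_1,x,x')\!)$ gives an element of $F_S$ that sends $x_1$ to $x$ and fixes $x_2$. This element permutes the $K$-orbits, so $x$ lies in the $K$-orbit of $x_2$.

**Step 4: condition (b).** Fix $i\in S$ and $t\in\mathbb Z/d$. Put $x=(B_iCB_j)_t$, where $C$ is the concatenation of the other bricks of $S$. Then $\gamma_jx\in U$, and $c_{ij}x=x$ by Lemma 3.3. If $S$ has no simple index, $U_t$ is a single $S$-class, and we are done.

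Otherwise choose a simple $l\in S\setminus\{i\}$. By Lemma 3.1, the words $\gamma_l^rx$, $r\ge0$, meet every $S$-class of $U_t$. In each of these words, the letters $i$ and $j$ are separated on one side by a base letter. On the other side they are separated by an index of $S\setminus\{i,l\}$. So $c_{ij}$ fixes the word. Moreover, $\gamma_j$ either fixes the word or slides $B_j$ past $l$ or $y_t$, so the image lies in $U$.

Lemma 5.3 now applies. ∎

*Proof of Proposition 5.1.* Order $T$ as follows. If it has at least two simple indices, put two of them first. Otherwise put the nonsimple indices first. Let $S_r$ consist of the first $r$ indices, and put $e_r=d+b_T-b_{S_r}$.

In the first case, Lemma 5.4 gives P$(S_3,e_3)$. In the second case $e_2\ge d+1$, so Lemma 5.2 gives P$(S_2,e_2)$. In both cases Lemma 5.5 applies at every later step. ∎

## 6. The alternating subgroups

From now on $p\ge4$ and $(b_i)\ne(1,1,1,1)$, so $a\ge3$. Order the poles so that $b_1\le\dots\le b_p$.

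**Proposition 6.1.** *The group $G$ contains the product $\mathrm{Alt}(m)^k$ of the alternating groups of the blocks.*

*Proof.* If $b_p\ge2$, take $T=\{1,\dots,p-1\}$ and $d=b_p-1$. If all poles are simple, take $T=\{1,\dots,p-2\}$ and $d=1$, and treat the letter $p-1$ as $y_0$. In both cases Proposition 3.2 gives $\Omega=X(T,d)/\langle\rho\rangle$ as an $F_T$-set, with $n=a+1$.

Suppose $a=3$. The pole orders are $(1,1,1,2)$ or $(1,1,1,1,1)$, and $\Omega$ is the set of the six linear orders of $1,2,3$. The element $\gamma_1\gamma_2\gamma_3$ acts as the 5-cycle
$$(132\ \ 312\ \ 231\ \ 213\ \ 321),$$
so $G$ is 2-transitive. By (B), a meridian of $H_{\{1,2\}}$ is a transposition. Hence $G=\mathrm{Sym}(6)$.

Suppose $a\ge4$. By Proposition 5.1, $G$ contains the alternating group of each $F_T'$-orbit in $\Omega$. Each of these orbits lies in a block. It therefore suffices to show that their number $\kappa$ is at most $k$. By Lemma 3.1,
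$$\kappa=\big|\Lambda/\langle\textstyle\sum_{i\in T}\bar\gamma_i\rangle\big|.$$

- If $s\le1$, this quotient is trivial.
- If $s=2$, then $\kappa$ divides $b_3,\dots,b_{p-1}$ and $n-1=b_3+\dots+b_p$. So $\kappa$ divides $k$.
- If $s\ge3$, then $\kappa\le2$. If $\kappa=2$, then $T$ has an even number of simple indices, so $s$ is even. Also $a$ and all nonsimple weights in $T$ are even, so every $b_i>1$ is even. Thus $k=2$. ∎

The proof also shows that, for $a\ge4$, the blocks are exactly the $F_T'$-orbits.

## 7. The signs

Let $G_0=\ker\chi$ and $W=\mathrm{sg}(G_0)$, a shift-invariant subspace of $\mathbb F_2^k$. By Proposition 6.1, $G_0=\mathrm{sg}^{-1}(W)$. We must show that $W=V$.

For $k=1$ this is Lemma 2.2, so assume $k\ge2$. Then $a\ge4$, and $p\ge5$ if $s\ge4$. Put
$$\bar G=G/\mathrm{Alt}(m)^k\ \le\ \mathbb F_2^k\rtimes\mathbb Z/k.$$
Call a hyperplane *special* if it is $H_{\{i\}}$ with $i\le s$, or if $s=2$ and it is $H_{\{1,2\}}$.

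**Lemma 7.1.** *A meridian of a nonspecial hyperplane $H_I$ lies in $G_0$ and has the same cycle type on every block.*

*Proof.* The meridian lies in $G_0$ by Lemma 2.1. The forms $\lambda_1,\dots,\lambda_s$ do not vanish identically on $H_I$. Two of them, $\lambda_i$ and $\lambda_j$, are proportional on $H_I$ only if $I$ or $I^c$ equals $\{i,j\}$. This is excluded when $s=2$, and it holds for at most one pair when $s\ge4$. So some $\lambda_i$ with $i\le s$ is proportional on $H_I$ to none of the others.

Take a small loop in $H_I$ around a generic point of $H_I\cap H_{\{i\}}$, and push it off $H_I$ in a fixed transverse direction. It lies on a torus in $R^\circ$ whose other factor is a meridian of $H_I$, so the two loops commute. By Lemma 2.1, the pushed loop permutes the blocks cyclically. ∎

**Lemma 7.2.** *If $a$ is odd and $p\in\{4,5\}$, then $W=\mathbb F_2^k$. Otherwise $W\subseteq\langle\delta\rangle$.*

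*Proof.* If $s\ge4$, then $k=2$, $a$ is even and $p\ge5$. By Lemma 2.2, $G$ consists of even permutations, so $W\subseteq\langle\delta\rangle$.

Let $s=2$. For a word in $\Omega$, let $u\in\{0,\dots,a-1\}$ be the number of letters passed going forward from $1$ to $2$. Each $\gamma_i$ changes $u$ by a constant modulo $k$. So the blocks, being the $F_T'$-orbits, are the level sets of $u$ modulo $k$.

By (1), deleting the letters $1$ and $2$ leaves one of $(a-2)_{p-4}$ cyclic words, none with a rotational symmetry. As an $F_{\{1,2\}}$-set, $\Omega$ is thus a union of that many copies of $X(\{1,2\},a-1)$. In each copy, $\gamma_2\gamma_1$ fixes $D_0$ pointwise and acts as an $(a-1)$-cycle on every other $D_u$. Therefore
$$\mathrm{sg}(\gamma_2\gamma_1)=a\,(a-2)_{p-4}\Big(\frac ak\,\delta+(1,0,\dots,0)\Big).\tag{5}$$
The coefficient $a\,(a-2)_{p-4}$ is odd exactly when $a$ is odd and $p\in\{4,5\}$.

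Suppose it is odd. Differences of shifts of (5) span the vectors of even weight. Moreover, $k$ is odd because it divides $a$, and $G$ contains an odd permutation $g$ by Lemma 2.2. So $\mathrm{sg}(g^k)$ has odd weight, and $W=\mathbb F_2^k$.

Suppose it is even. By Lemma 7.1, the homomorphism
$$\pi_1(R^\circ)\to(\mathbb F_2^k\rtimes\mathbb Z/k)/\langle\delta\rangle$$
factors through the fundamental group of $\{\lambda_1\lambda_2(\lambda_1+\lambda_2)\ne0\}\subset R$. As in Lemma 5.2, that group is generated by $\gamma_1$, $\gamma_2$ and the scalar loop. By (5), the image is generated by $\gamma_1$. Since $\gamma_1^k$ commutes with $\gamma_1$, its sign vector is constant. So the image has order $k$, and $W\subseteq\langle\delta\rangle$. ∎

*Proof of the Theorem.* Lemma 7.2 settles case 1 of the definition of $V$. In the other cases it remains to decide whether $\delta\in W$.

If $k$ is odd, then $\delta\in W$ exactly when $G$ contains an odd permutation. Lemma 2.2 then gives $W=V$.

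Let $k$ be even. Then $a$, $s$ and all $b_i>1$ are even. Consider a hyperplane $H_I$ other than $H_{\{1\}},\dots,H_{\{s\}}$. Its meridian lies in $G_0$, and has zero sign vector if $\ell_I$ is odd.

By (B), $\ell_I$ is even exactly when $|I|,|J|\ge2$ and $I$ contains an odd number of simple poles. In that case $H_I$ is nonspecial, and $k$ divides $d_I$ and $d_J$. By Lemma 7.1, the sign vector is $(\nu_I/k)\delta$. By (B), it is nonzero exactly when
$$|I|\le3,\qquad |J|\le3,\qquad \gcd(d_I,d_J)/k\text{ is odd}.\tag{6}$$
This forces $p\le6$. For $p\le6$ the possibilities are as follows.

- If $s\ge4$, a set $I$ of three simple poles satisfies (6).
- If $s=2$ and $p\in\{4,5\}$, the set $I=\{1,l\}$ satisfies (6) for any $l\ge3$ with $b_l/k$ odd.
- If $s=2$ and $p=6$, we need $I=\{1,l,l'\}$ with $d_I/k=(b_l+b_{l'})/k$ or $d_J/k$ odd. Such a set exists exactly when the coprime integers $b_3/k,\dots,b_6/k$ are not all odd.

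These are the cases in which $V=\langle\delta\rangle$, and in them $W=V$.

Suppose instead that no such set exists. Then $p\ge6$, and $\bar G$ is generated by the meridians of $H_{\{1\}},\dots,H_{\{s\}}$. We claim that it is generated by $\gamma_1$ alone.

If $s=2$, then $\bar G$ is a quotient of the fundamental group of $\{\lambda_1\lambda_2\ne0\}$. That group is generated by $\gamma_1$ and the scalar loop.

If $s\ge4$, then $|\bar G|\le4$, so $\bar G$ is abelian. The images $g_1,\dots,g_s$ of the meridians lie in one coset of $W$, so two of them coincide. Permuting the simple poles gives automorphisms of the cover that preserve the block system. They induce automorphisms of $\bar G$ that permute the $g_i$ arbitrarily. So all the $g_i$ coincide, which proves the claim.

For every $k\ge2$, (B) shows that $\gamma_1$ consists of $N/a$ cycles of length $a$. The restriction $\sigma$ of $\gamma_1^k$ to a block therefore consists of $(a-1)_{p-3}$ cycles of length $a/k$. Hence
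$$\sigma\text{ is odd}\iff p=4\text{ and }a/k\text{ is even}.\tag{7}$$
In the situation of the claim $p\ge6$, so $\bar G$ is cyclic of order $k$ and $W=0$. This completes the proof that $W=V$.

Finally, for $k\ge2$ we have $G=\langle G_0,\gamma_1\rangle$. Label one block by $\{0\}\times\{1,\dots,m\}$, and transport the labelling by $\gamma_1^t$ for $0\le t<k$. Then $\gamma_1=(\sigma,1,\dots,1)\,\tau$. By (7), this element equals $\tau'$ modulo $\mathrm{Alt}(m)^k$. ∎

*Proof of Corollary 1.* Intermediate covers correspond to $G$-invariant partitions of $\Omega$. We have $m\ge6$. Suppose a part contains two distinct points $x,x'$. Applying their stabilizers in $\mathrm{Alt}(m)^k$ shows that the part contains the whole block of $x$. So every invariant partition other than the partition into points comes from a quotient of $\mathbb Z/k$. The remaining assertions are the case $k=1$ of the theorem. ∎

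*Proof of Corollary 2.* Send a polynomial $P$ of degree $p$ with labelled simple fixed points $z_i$ to
$$\omega=\frac1{2\pi\sqrt{-1}}\,\frac{dz}{z-P(z)}.$$
This identifies the affine conjugacy classes of such polynomials with $\mathcal H(p-2,-1,\dots,-1)$, and $\lambda_i=1/(1-P'(z_i))$. Apply the theorem with $s=p$. ∎
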